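\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\E}{\mathsf{E}}\newcommand{\A}{\mathsf{A}}
\newcommand{\X}{\mathsf{X}}\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\FO}{\textup{FO}}
\newcommand{\CTLs}{\textup{CTL}^*}
\newcommand{\ECTLs}{\textup{ECTL}^*}
\newcommand{\Pol}{\textup{CTL}^*_{\pm}}
\newcommand{\Past}{\textup{PastCTL}_{\pm}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\n}[1]{\mathit{#1}}
\newcommand{\dem}{\operatorname{dem}}
\newcommand{\spl}{\operatorname{sup}}

\begin{document}

\title{Path-quantifier depth over infinite trees is not computable}
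\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First-Order Logic (\FO) over unordered infinite trees has a temporal normal form and two automaton models. In all three, a property is built in layers, one for each nested path quantifier. We prove that the number of layers a property needs cannot be computed. For every $k\ge2$, it is undecidable whether a formula of depth $k+1$ is equivalent to one of depth $k$. For every $k\ge1$, it is undecidable whether two formulae can be separated by one of depth $k$. Both results hold for every logic between the normal form of \FO{} and counting $\ECTLs$, and for both classes of automata. A second reduction, which uses no counting, shows that the least nesting depth of an ordinary $\CTLs$ formula over Kripke structures is not computable either.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{characterisation theorem} describes the properties that a formalism can express. It is most useful when it yields an algorithm. For a fragment of a logic, two algorithmic questions are standard. The \emph{definability problem} asks whether a given property can be expressed in the fragment. The \emph{separation problem} asks whether some formula of the fragment tells two given properties apart.

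In the \emph{linear-time} setting, the classical answers are positive. Definability in \FO{} is decidable~\cite{Sch65,MP71}. So is every level of the hierarchy that counts nested until operators~\cite{TW01}. One can therefore compute how deeply a specification really has to nest its temporal operators.

Much less is known in the \emph{branching-time} setting, where Thomas asked in 1984 whether \FO-definability is decidable~\cite{Tho84}. With this question as a motivation, Benerecetti, Della Monica, Matteo, Mogavero and Puppis~\cite{BDM26} recently characterised \FO{} over unranked, unordered infinite trees. They gave a normal form, \emph{Polarised} $\CTLs$, and two equivalent classes of \emph{hesitant tree automata}. These formalisms share a layered structure. Each layer checks word properties along single paths and consults the layers below it. In formulae the number of layers is the nesting depth of path quantifiers, and in automata it is the number of nested non-transient components. It is natural to ask for an effective version of these characterisations: given a property, how many layers does it need?

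We show that no algorithm answers this question. Table~\ref{tab} lists the results. They hold when the input is already a first-order property, given by a formula whose depth exceeds the target by one. They also hold if the target may use arbitrary $\omega$-regular properties of infinite paths. For counting logics the bound on separation is optimal, since depth $0$ is graded modal logic, for which separation is decidable~\cite{JK25}.

\begin{table}[h]
\begin{tabular}{lcc}
\hline
Formalism & Separation & Definability\\
\hline
$\Pol$ ($\equiv\FO$), counting $\CTLs$ and $\ECTLs$ & $k\ge1$ & $k\ge2$\\
Both classes of hesitant automata for \FO & $k\ge1$ & $k\ge2$\\
$\CTLs$ and $\ECTLs$ without counting & $k\ge2$ & $k\ge3$\\
\hline
\end{tabular}
\medskip
\caption{Depths $k$ at which the two problems are shown undecidable.}\label{tab}
\end{table}

The reductions exploit one limitation of a path quantifier. It can detect that some hidden mark lies at the end of a given kind of path, but it cannot tell which of several similar branches carries the mark. Two trees are then indistinguishable when the marks of each are matched by marks of the other. We arrange that such a matching exists exactly when the counters of a lossy counter machine can grow without bound.

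\subsection*{Related work}
Definability over finite trees is decidable for several fragments of \FO, including the logics with $\E\F$ and $\E\X$~\cite{BW06}, \FO{} with the child relation~\cite{BS09}, and locally testable languages~\cite{PS11}. Over infinite trees, definability in modal logic~\cite{Ott99} and separation by deterministic automata~\cite{CS21} are decidable. Layered descriptions of \FO, $\CTLs$ and chain logic by wreath products appear in~\cite{BSW12}; they are not effective. The first layer over ranked trees, that is, the Boolean closure of deterministic top-down automata, is studied in~\cite{BM17,LT24}. The closest negative result is due to Kopczy\'nski~\cite{Kop16}: it is undecidable whether two regular tree languages, written as nested words, are separated by a regular word language.

We borrow three ideas. The undecidability of boundedness for lossy machines comes from~\cite{DFS98,May03}. The gadget of Lemma~\ref{lem:marks} is a version of the standard example of trace-equivalent processes that are not bisimilar. Finally, Place and Zeitoun~\cite{PZ19} reduce definability at one level of a word hierarchy to separation at the level below. We use a reduction in the opposite direction.

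\subsection*{Organisation}
Section~\ref{sec:prelim} fixes the logics and recalls lossy counter machines. Section~\ref{sec:hide} shows how to hide information from formulae of bounded depth, and Section~\ref{sec:scripts} encodes computations as words. Sections~\ref{sec:count} and~\ref{sec:plain} give the reductions with and without counting. Section~\ref{sec:aut} transfers the results to automata, and Section~\ref{sec:disc} discusses what is left.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Trees}
As in~\cite{BDM26}, trees are unordered, finitely branching and leafless. Nodes are labelled by letters of a finite alphabet, which are encoded by mutually exclusive propositional formulae. The \emph{level} of a node is its distance from the root. Paths go downwards, and a finite path \emph{spells} the word formed by its labels. We write $a(t_1,\dots,t_m)$ for the tree with root label $a$ and immediate subtrees $t_1,\dots,t_m$. A \emph{context} $C$ is a tree with one leaf, its \emph{hole}, and $C[t]$ is the result of putting $t$ there.

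\subsection*{Tree temporal logics}
The formulae of counting $\ECTLs$ are given by
\[
\varphi ::= a \mid \neg\varphi \mid \varphi\lor\varphi \mid \D^n\varphi \mid \E\cA .
\]
The formula $\D^n\varphi$ holds at a node if at least $n$ of its children satisfy $\varphi$. In $\E\cA$, the B\"uchi word automaton $\cA$ reads truth assignments to a finite set of formulae, called its \emph{tests}. The formula holds at $v$ if $\cA$ accepts the sequence of assignments along some infinite path starting at $v$.

Counting $\CTLs$ is the fragment in which $\cA$ is given by an LTL formula over the tests. In $\Pol$, this LTL formula must be \emph{co-safe}, that is, built from tests using $\land$, $\lor$, $\X$ and $\U$. The logic $\Pol$ is expressively equivalent to \FO~\cite{BDM26}. We write $\F\psi$ for $\top\U\psi$ and $\A\G\varphi$ for $\neg\E\F\neg\varphi$. For a word $x=a_1\dots a_m$ we put
\[
\langle x\rangle\psi = a_1\land\X(a_2\land\dots\X(a_m\land\psi)\dots).
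\]
If $K$ is a first-order definable set of finite words, then ``some prefix belongs to $K$'' is expressible by a co-safe formula~\cite{Tho88}.

\begin{defi}
The \emph{depth} of a formula is its nesting depth of path quantifiers. Letters have depth $0$, the operators $\neg$, $\lor$ and $\D^n$ do not increase depth, and the depth of $\E\cA$ is one more than the largest depth of its tests. We denote by $\cP_k$ and $\cE_k$ the formulae of depth at most $k$ in $\Pol$ and in counting $\ECTLs$, respectively. A formula is \emph{plain} if it contains no $\D^n$.
\end{defi}

For plain formulae this is the usual nesting depth, in which $\E\X$ counts as a quantifier. Plain formulae are equivalent over our trees if and only if they are equivalent over all total Kripke structures, by unfolding and the finite model property.

A formula \emph{separates} $\varphi_1$ and $\varphi_2$ if it is false in all models of $\varphi_1$ and true in all models of $\varphi_2$. All our classes are closed under negation, so the order does not matter. Equivalence and entailment of formulae are decidable by Rabin's theorem~\cite{Rab69}.

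\subsection*{Lossy counter machines}
A \emph{counter machine} $M$ has finitely many states, an initial state $s_0$, counters $1,\dots,d$, and rules $(s,\n{op},s')$. The operation $\n{op}$ increments a counter, decrements a positive counter, or tests a counter for zero. In a \emph{lossy step}, the counters decrease arbitrarily and then a rule is applied. The machine is \emph{bounded} if lossy steps reach only finitely many configurations from $s_0$ with all counters zero. We include the short proof of the following known fact.

\begin{lem}[\cite{DFS98,May03}]\label{lem:lossy}
The halting problem many-one reduces to boundedness.
\end{lem}

\begin{proof}
Let $M_0$ be a deterministic machine with counters $x_1,x_2$, initially zero. We build $M$ with two more counters $b,c$. A \emph{transfer} decrements one counter and then increments another.

The machine $M$ works in rounds. Each round simulates $M_0$ from the start, and $M$ stops if $M_0$ halts. Before each simulated step, $M$ transfers a unit from $b$ to $c$. Increments and decrements of $x_j$ are simulated by transfers from and to $b$. Whenever a transfer from $b$ is due, $M$ may instead test $b$ for zero. It then transfers $x_1$, $x_2$ and $c$ to $b$ until each tests zero, increments $b$, and starts a new round.

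If $M_0$ does not halt, the sum of the counters grows in every round of the run without losses. Suppose that $M_0$ halts after $T$ steps. A round starting with $b>2T$ cannot be completed without a loss, and a round adds at most one to the sum. So the sum never exceeds $2T+1$.
\end{proof}

\section{Hiding information from formulae of bounded depth}\label{sec:hide}

A finite set $\Phi$ of formulae is \emph{closed} if it contains the subformulae and tests of its members and, with $\E\cA$, every formula $\E\cA^q$ obtained by making $q$ the initial state. Every finite subset of $\cE_k$ is contained in a closed one, which is plain if the subset is.

We write $t\equiv_\Phi t'$ if the roots of $t$ and $t'$ agree on $\Phi$. The members of $\Phi$ of depth less than $k$ form a closed set $\Phi_{<k}$. Let $N(\Phi)$ be the largest nesting of operators $\D^n$ outside path quantifiers in a member of $\Phi$. For plain sets it is $0$.

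\begin{lem}\label{lem:cong}
Let $\Phi$ be closed. If pairwise disjoint subtrees of a tree are replaced by $\equiv_\Phi$-equivalent ones, the formulae of $\Phi$ keep their values at the roots of these subtrees and at all nodes outside them.
\end{lem}

\begin{proof}
We use induction on the formula; only $\E\cA$ needs an argument. A witnessing path either avoids the replaced subtrees, or enters one of them with $\cA$ in some state $q$. In the second case that subtree satisfies $\E\cA^q\in\Phi$, and so does its replacement. The tests along the rest of the path keep their values by induction.
\end{proof}

Fix a closed set $\Phi\subseteq\cE_k$ and trees $z_0\equiv_{\Phi_{<k}}z_1$. A \emph{frame} is a tree that may have leaves, called \emph{ports}, other than its root. A \emph{filling} puts $z_0$ or $z_1$ at every port. By Lemma~\ref{lem:cong}, the values of $\Phi_{<k}$ at the nodes of the frame do not depend on the filling. These formulae include all tests that occur in $\Phi$.

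\begin{defi}
The \emph{sort} of a port $x$ is the set of triples $(\cA,q,q')$ such that $\E\cA\in\Phi$ and $\cA$ can go from $q$ to $q'$ while reading the proper ancestors of $x$. The \emph{content} of a filling is the set of pairs $(\sigma,i)$ such that some port of sort $\sigma$ is filled with $z_i$.
\end{defi}

The number of possible sorts is finite and depends only on $\Phi$.

\begin{lem}\label{lem:exchange}
Let $t,t'$ be fillings of the same frame with the same content. Then $C[t]\equiv_\Phi C[t']$ for every context $C$ whose hole is at level at least $N(\Phi)$.
\end{lem}

\begin{proof}
Suppose that $t$ satisfies $\E\cA\in\Phi$. If the witnessing path meets no port, it is also a witness in $t'$. Otherwise it enters a port filled with $z_i$ in some state $q$, and $z_i$ satisfies $\E\cA^q$. The tree $t'$ has $z_i$ at a port of the same sort, which gives a witness in $t'$. By symmetry, $t$ and $t'$ agree on all members of $\Phi$ of the form $\E\cA$.

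They also agree on $\Phi_{<k}$. By the argument of Lemma~\ref{lem:cong}, the trees $C[t]$ and $C[t']$ agree on the members of the form $\E\cA$ at every node of $C$, including the hole. The value of any member of $\Phi$ at the root is determined by the letters and these formulae at levels at most $N(\Phi)$.
\end{proof}

Next we need trees that look alike below depth $k$ but are told apart by one fixed formula of depth $k$. Take letters $\n{pad},g_0,g_1,\dots$ and define
\[
\gamma_1=\F g_0,\qquad \gamma_{k+1}=\F(g_k\land\neg\mu_k),\qquad \mu_k=\E\gamma_k .
\]
The formula $\mu_k$ is plain and belongs to $\cP_k$.

\begin{lem}\label{lem:marks}
For every $k\ge1$ and every closed $\Psi\subseteq\cE_{k-1}$ there are trees $z_0\equiv_\Psi z_1$ over $\n{pad},g_0,\dots,g_{k-1}$ such that $z_1\models\mu_k$ and $z_0\not\models\mu_k$.
\end{lem}

\begin{proof}
For $k=1$, take the single branches $z_0=\n{pad}^\omega$ and $z_1=\n{pad}^{N(\Psi)+1}g_0^\omega$. For the step to $k+1$, let $\Psi\subseteq\cE_k$, and let $y_0,y_1$ be given by the induction hypothesis for $\Psi_{<k}$. The trees
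\[
\n{pad}\big(g_k(y_0,y_1),\,g_k(y_0,y_1)\big)\quad\text{and}\quad \n{pad}\big(g_k(y_0,y_0),\,g_k(y_1,y_1)\big)
\]
are fillings of a frame whose four ports have the same sort, so they have the same content. Put a path of $N(\Psi)$ letters $\n{pad}$ above each, and call the results $z_0$ and $z_1$. Lemma~\ref{lem:exchange} gives $z_0\equiv_\Psi z_1$. Only $z_1$ has a $g_k$-node at which $\mu_k$ fails.
\end{proof}

\subsection*{Flags}
We use these trees to attach hidden bits to nodes. A \emph{flag of rank $k$} is a fresh letter $f$, with the associated co-safe formula
\[
\beta_f=\X(f\land\X\gamma_k).
\]
A node \emph{carries} $f$ if it satisfies $\E\beta_f\in\cP_k$. A formula of $\cP_k$ can test for a flag of rank $k$ at the last node of a finite path, since $\beta_f$ can be absorbed into the quantifier that chooses the path. For example, $\E\F\beta_f\in\cP_k$ says that some node carries $f$.

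Given a closed $\Phi$, we \emph{equip} a node with a flag $f$ of rank $k$ as follows. Add a child labelled $f$, with two ports below it. Take $z_0,z_1$ from Lemma~\ref{lem:marks} for $\Phi_{<k}$. Fill the first port with $z_0$. Fill the second with $z_1$ if the node is to carry $f$, and with $z_0$ otherwise. None of the added nodes carries a flag. The two ports have the same sort, which we call the \emph{$f$-sort} of the node. Two observations will be used repeatedly.

\begin{enumerate}
\item[(F1)] Two placements of flags of rank $k$ on the same tree have the same content if, for each $f$, the nodes carrying $f$ have the same set of $f$-sorts in both. Indeed, every sort occurs with $z_0$ in both.
\item[(F2)] If equipped nodes on the same level root isomorphic subframes, then the $f$-sort of a node depends only on its level.
\end{enumerate}

\section{Encoding lossy computations}\label{sec:scripts}

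Fix a counter machine $M$. The \emph{headers} are the rules of $M$ and two letters $\n{wait}$ and $\n{end}$. If $\rho$ is a rule or $\n{end}$, there is also a letter $(\rho,i)$ for each counter $i$, unless $\rho$ tests $i$ for zero. A \emph{block} is a word $\rho\,(\rho,i_1)\cdots(\rho,i_m)$ with $m\ge0$, or the single letter $\n{wait}$.

A \emph{script} is a non-empty prefix of a word that consists of one or more letters $\n{wait}$, then blocks whose headers form a path from $s_0$ in the control graph of $M$, and finally one block with header $\n{end}$. Being a script is a condition on the first letter and on pairs of consecutive letters.

The letter $(\rho,i)$ both \emph{demands} and \emph{supplies} counter $i$. A header that increments $i$ supplies $i$, and a header that decrements $i$ demands $i$. We write $\dem_i(x)$ and $\spl_i(x)$ for the numbers of positions of $x$ that demand and supply $i$. Thus the demand of a block gives the counter values before its rule is applied, and its supply gives the values afterwards.

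An \emph{overdraft} is a word $bb'$, where $b$ and $b'$ are blocks and $\dem_i(b')>\spl_i(b)$ for some $i$, and no proper prefix of $b'$ has this property for any counter. The last letter of $b'$ then demands $i$, and $|b'|\le|b|+2$. A script is \emph{legal} if none of its factors is an overdraft.

\begin{lem}\label{lem:scripts}
If $M$ is unbounded, there are legal scripts with arbitrarily long $\n{end}$ blocks. If $M$ is bounded, there are a number $B$ and a finite set $O$ of overdrafts such that every block of a legal script has length at most $B$, and every illegal script has a factor in $O$.
\end{lem}

\begin{proof}
A script is legal exactly when the demand of each block is at most the supply of the previous one. So legal scripts describe the lossy runs of $M$, and the $\n{end}$ block can record any reachable counter values. This gives the first statement and the bound $B$. The shortest illegal prefix of a script ends in an overdraft $bb'$, where $b$ is a block of a legal script. Hence we can let $O$ consist of the overdrafts with $|b|\le B$.
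\end{proof}

\section{Undecidability for counting logics}\label{sec:count}

We compare two ways of placing flags on a tree whose branches spell scripts. In the first, every supply along one branch releases a token into a side branch, and this token can pay for one demand of the next block. In the second, all demands are paid. The two placements can look alike only if there are enough tokens. One more pair of flags ensures that they can look alike only if the final block is long.

\begin{thm}\label{thm:sep}
Let $k\ge1$. From a counter machine $M$ one can compute $\varphi_1,\varphi_2\in\cP_{k+1}$ with no common model such that:
\begin{enumerate}
\item if $M$ is bounded, some formula of $\cP_k$ separates $\varphi_1$ and $\varphi_2$;
\item if $M$ is unbounded, then for every finite $\Phi\subseteq\cE_k$ some model of $\varphi_1$ agrees on $\Phi$ with some model of $\varphi_2$. In particular, no formula of $\cE_k$ separates them.
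\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Definition of the formulae.}
We use flags $\n{lead}$, $\n{paid}$, $\n{fin}$, $\n{gap}$, and $\n{new}_i,\n{old}_i$ for each counter $i$, all of rank $k$. A \emph{leader} is a node carrying $\n{lead}$. A \emph{token} is a node carrying some $\n{new}_i$ or $\n{old}_i$. A \emph{source of $i$} is a node carrying $\n{new}_i$, or a leader whose letter supplies $i$. We reserve a fresh letter $g$ for the next theorem.

Let $\lambda_1$ say that the current node $v$ is not labelled $g$ and satisfies the following conditions.
\begin{enumerate}
\item[(L)] It has at most one leader child. If it has one, then $v$ is a leader and the two letters may be consecutive in a script.
\item[(T)] It has at most one token child. If $v$ carries $\n{new}_i$, its letter is not a header. If a child carries $\n{new}_i$, then $v$ is a source of $i$. If a child carries $\n{old}_i$, then either this child is a header and $v$ is a source of $i$, or it is not a header and $v$ carries $\n{old}_i$.
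\item[(P)] If $v$ carries $\n{paid}$, then its letter demands some $i$, it carries $\n{old}_i$, and it has no token child.
\item[(E)] If $v$ carries $\n{fin}$ or $\n{gap}$, then it carries only one of them, and it is a leader labelled by some $(\n{end},i)$.
\end{enumerate}
Let $\lambda_2$ say that $v$ is not labelled $g$, that it carries $\n{paid}$ if its letter demands a counter, and that it carries $\n{fin}$ if it carries $\n{gap}$. Both formulae are built from letters and flags with Boolean connectives and counting modalities, so they belong to $\cP_k$. Put
\[
\iota=\n{wait}\land\E\beta_{\n{lead}}\land\E\F\beta_{\n{gap}},\qquad
\varphi_1=\iota\land\A\G\lambda_1,\qquad \varphi_2=\A\G\lambda_2 .
\]
In a model of $\varphi_1$, the leaders form a single path from the root, and its finite prefixes spell scripts. Some node of this path carries $\n{gap}$ but not $\n{fin}$, so $\varphi_2$ fails.

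\medskip\noindent\textbf{The bounded case.}
Take $B$ and $O$ from Lemma~\ref{lem:scripts}. A node is \emph{critical} if some path starting at it spells a word of $O$. As $O$ is finite, this is expressed by a formula $\n{crit}$ of depth $0$, using nested operators $\D^1$. For every prefix $x$ of a word of $O$ whose last letter demands a counter, let
\begin{align*}
\n{reach}_x&=\E\big(\neg\n{crit}\U(\n{crit}\land\langle x\rangle\top)\big),\\
\n{pay}_x&=\E\big(\neg\n{crit}\U(\n{crit}\land\langle x\rangle\beta_{\n{paid}})\big).
\end{align*}
Also let $\n{at}_j(f)=\E\F(\n{end}\land\X^j\beta_f)$. We show that
\[
\chi=\bigwedge_x(\n{reach}_x\to\n{pay}_x)\ \land\ \bigwedge_{j\le B}\big(\n{at}_j(\n{gap})\to\n{at}_j(\n{fin})\big)
\]
is a separator. It belongs to $\cP_k$, and $\varphi_2$ clearly implies it. Consider a model of $\varphi_1$.

Suppose first that no leader is critical. Let $v$ carry $\n{gap}$. The script spelled from the root to $v$ has no factor in $O$, so it is legal. Hence $v$ lies at some distance $j\le B$ below the unique leader labelled $\n{end}$, and $\n{at}_j(\n{gap})$ holds. A node witnessing $\n{at}_j(\n{fin})$ would be a leader at the same distance below the same node, so it would be $v$. This contradicts (E), and $\chi$ fails.

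Suppose now that some leader is critical, and let $v$ be the highest one. Some path from $v$ spells an overdraft $bb'\in O$, say with $m=\dem_i(b')>\spl_i(b)$. Let $x_1,\dots,x_m$ be the prefixes of $bb'$ that end at the positions of $b'$ demanding $i$. Every $\n{reach}_{x_j}$ holds. Assume that every $\n{pay}_{x_j}$ holds too. Then for each $j$ there is a critical node $v_j$ with no critical proper ancestor, and a path from $v_j$ that spells $x_j$ and ends at a node $u_j$ carrying $\n{paid}$.

Follow this path upwards from $u_j$. By (P) and (T), its nodes carry $\n{old}_i$ up to and including the header of $b'$. The next node is a source of $i$. As long as the current source is not a leader supplying $i$, it carries $\n{new}_i$. It is then not a header, so it differs from $v_j$, and its parent is again a source of $i$. We therefore reach a leader $\ell_j$ at a position of $b$ that supplies $i$. All nodes of the path strictly below $\ell_j$ are tokens.

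The node $v_j$ lies above or at $\ell_j$, so it is a leader, and hence $v_j=v$. The nodes $u_1,\dots,u_m$ are thus on different levels. Moreover, $\ell_j$ determines $u_j$: every node has at most one token child, and $u_j$ has none. So $\ell_1,\dots,\ell_m$ are distinct. But the leaders form a single path, so at most $\spl_i(b)$ of them are reached from $v$ by a prefix of $b$ whose last letter supplies $i$. This contradicts $m>\spl_i(b)$, and $\chi$ fails again.

\medskip\noindent\textbf{The unbounded case.}
We may assume that $\Phi$ is closed. Take a legal script $w$ whose $\n{end}$ block has more letters after its header than there are sorts. Form the finite full binary tree in which every branch spells $w$, and equip all its nodes with all flags. By (F2), the $f$-sort of a node depends only on its level. Choose two distinct levels $p,p'$ with the same $\n{fin}$-sort among those of the $\n{end}$ block after its header.

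We first describe a filling $t_1$. Choose one branch, and make its nodes the leaders. Put $\n{gap}$ on the leader at level $p$ and $\n{fin}$ on the leader at level $p'$. Since $w$ is legal, we can assign injectively to each position $q$ that demands a counter $i$ a position $h(q)$ of the previous block that supplies $i$. For each such $q$, choose a path that starts at the non-leader child of the leader at level $h(q)$ and ends at level $q$. Put $\n{new}_i$ on its nodes in the block of $h(q)$, put $\n{old}_i$ on its other nodes, and put $\n{paid}$ on its last node. These paths lie in pairwise disjoint subtrees, so $\lambda_1$ holds everywhere.

Obtain $t_2$ from $t_1$ by adding $\n{paid}$ to every node whose letter demands a counter, and adding $\n{fin}$ to the node carrying $\n{gap}$. Every demanding level already has a node carrying $\n{paid}$ in $t_1$, and levels $p,p'$ have the same $\n{fin}$-sort. By (F1), the two fillings have the same content.

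Let $C$ be a path of $N(\Phi)$ nodes labelled $\n{wait}$ and carrying $\n{lead}$, followed by the hole. Then $C[t_1]\models\varphi_1$ and $C[t_2]\models\varphi_2$, and $C[t_1]\equiv_\Phi C[t_2]$ by Lemma~\ref{lem:exchange}.
\end{proof}

We now pass to definability. The formula below contains a case distinction, which costs one extra level of nesting unless a separator is available to decide the case.

\begin{thm}\label{thm:def}
Let $k\ge1$. From a counter machine $M$ one can compute $\theta\in\cP_{k+2}$ such that:
\begin{enumerate}
\item if $M$ is bounded, $\theta$ is equivalent to a formula of $\cP_{k+1}$;
\item if $M$ is unbounded, $\theta$ is not equivalent to any formula of $\cE_{k+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\Box\varphi$ for $\neg\D^1\neg\varphi$. With the formulae of the previous proof, let
\[
\theta=\A\G\big(g\to(\Box\varphi_1\lor\Box\varphi_2)\big).
\]

If $M$ is bounded, then $\varphi_1$ implies $\neg\chi$ and $\varphi_2$ implies $\chi$. Hence $\theta$ is equivalent to
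\begin{equation}\label{eq:flat}
\begin{aligned}
&\A\G\big(g\to(\Box(\neg\chi\land\iota)\lor\Box\chi)\big)\\
{}\land{}&\neg\E\F\big(g\land\X(\neg\chi\land\F\neg\lambda_1)\big)\ \land\ \neg\E\F\big(g\land\X(\chi\land\F\neg\lambda_2)\big).
\end{aligned}
\end{equation}
Indeed, \eqref{eq:flat} says that the children of each $g$-node agree on $\chi$, and that they satisfy $\varphi_2$ if $\chi$ holds and $\varphi_1$ otherwise. All its tests belong to $\cP_k$, so it belongs to $\cP_{k+1}$.

If $M$ is unbounded, let $\Phi\subseteq\cE_{k+1}$ be closed. Theorem~\ref{thm:sep} gives models $s_1\models\varphi_1$ and $s_2\models\varphi_2$ that agree on $\Phi_{<k+1}$. They do not contain $g$. The trees
\[
\n{pad}\big(g(s_1,s_1),\,g(s_2,s_2)\big)\quad\text{and}\quad\n{pad}\big(g(s_1,s_2),\,g(s_1,s_2)\big)
\]
are fillings, by $s_1$ and $s_2$, of a frame whose four ports have the same sort. Below a path of $N(\Phi)$ letters $\n{pad}$ they agree on $\Phi$, by Lemma~\ref{lem:exchange}. The first satisfies $\theta$. The second does not, since $\varphi_1$ and $\varphi_2$ have no common model. So no member of $\Phi$ is equivalent to $\theta$.
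\end{proof}

Together with Lemma~\ref{lem:lossy}, the two theorems give the first row of Table~\ref{tab}.

\begin{cor}\label{cor:main}
Let $\mathcal L$ be a class of formulae with $\cP_k\subseteq\mathcal L\subseteq\cE_k$, and take inputs from $\cP_{k+1}$. Separation by $\mathcal L$ is undecidable if $k\ge1$, and definability in $\mathcal L$ is undecidable if $k\ge2$.
\end{cor}

If $\mathcal L$ is recursively enumerable, both problems are $\Sigma^0_1$-complete, since a candidate formula can be checked. For the same reason, when $k\ge2$ and a formula of $\cP_{k+1}$ has an equivalent in $\cP_k$, no computable function of its size bounds the size of the smallest such equivalent.

\section{Undecidability without counting}\label{sec:plain}

The previous reduction relies on the condition ``at most one token child''. A plain formula cannot impose it, because it cannot prevent a subtree from being duplicated. We replace it by a chain of dependencies: a demand may be paid only if the preceding demand was paid from a later supply. This relates different branches, so it cannot be stated directly either. We enforce it through a second subtree with the same payments, in which the dependency holds along single branches.

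\begin{thm}\label{thm:plain}
Let $k\ge2$. From a counter machine $M$ one can compute plain formulae $\varphi_1,\varphi_2\in\cP_{k+1}$ and $\theta\in\cP_{k+2}$ such that:
\begin{enumerate}
\item if $M$ is bounded, a plain formula of $\cP_k$ separates $\varphi_1$ and $\varphi_2$, and $\theta$ is equivalent to a plain formula of $\cP_{k+1}$;
\item if $M$ is unbounded, no plain formula of $\cE_k$ separates $\varphi_1$ and $\varphi_2$, and $\theta$ is not equivalent to any plain formula of $\cE_{k+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Definition of the formulae.}
Every script letter now has an additional \emph{bit} in $\{0,1\}$, which is ignored by the notions of Section~\ref{sec:scripts}. We use a fresh letter $g$, flags $p_0,p_1$ of rank $k-1$, and flags $\n{real},\n{copy},\n{fin},\n{gap}$ of rank $k$.

A \emph{probe} is a non-empty word of script letters with at most one header after its first position. We always write it as $xx'$, where $x'$ starts at that header, and is empty if there is none. A node has the \emph{payment} $(y,c)$ if some path starting at it spells $y$ and ends at a node carrying $p_c$.

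The formula $\varphi_1$ says that the root is labelled $g$, that some node carries $\n{gap}$, and that the following conditions hold.
\begin{enumerate}
\item[(R)] The root does not carry $\n{real}$. If a node carries $\n{real}$, it carries neither $p_0$ nor $p_1$, and the path to it from a child of the root spells a script and consists of nodes carrying $\n{real}$.
\item[(S)] Let a path spell a probe $xx'$, start at a node $v$ carrying $\n{real}$, and have a second node that carries neither $\n{real}$ nor $\n{copy}$. If its last node carries $p_c$, then $x'$ is non-empty, $c$ is the bit of $v$, and the letter of $v$ supplies a counter that the last letter demands.
\item[(C)] Let a path spell a probe $xx'$ and start at a node $v$ carrying $\n{copy}$, where $x'$ is non-empty and its last letter demands $i$.
\begin{enumerate}
\item If the last node carries $p_c$ and $\dem_i(x')>1$, then the node at the previous position of $x'$ demanding $i$ carries $p_{1-c}$.
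\item If $v$ is a header, then the last node carries $p_0$ or $p_1$.
\end{enumerate}
\item[(E)] Every node carrying $\n{fin}$ or $\n{gap}$ carries $\n{real}$ and is labelled by some $(\n{end},i)$. Every node carrying $\n{gap}$ has a proper ancestor carrying $\n{fin}$.
\end{enumerate}
A violation of any of these conditions is a first-order property of a finite path from the root, with letters and flags as tests. Hence $\varphi_1=\iota_1\land\neg\E\psi_1$, where $\iota_1=g\land\E\F\beta_{\n{gap}}$ and $\psi_1$ is co-safe with plain tests in $\cP_k$.

Let $\varphi_2=\iota_2\land\neg\E\psi_2$ be obtained from $\varphi_1$ by exchanging $\n{real}$ with $\n{copy}$ and $\n{fin}$ with $\n{gap}$. Finally, let $\theta=\A\G(g\to\varphi_1\lor\varphi_2)$.

\medskip\noindent\textbf{The bounded case.}
Take $B$ and $O$ from Lemma~\ref{lem:scripts}, and let $\ell\ge1$ bound the lengths of the words of $O$. The \emph{profile} of a node records which words $y$ of script letters, with $1\le|y|\le\ell$, are spelled from it, and which payments $(y,c)$ it has for these words. There are finitely many profiles. Each is described by a Boolean combination $\tau$ of formulae $\E\langle y\rangle\top$ and $\E\langle y\rangle\beta_{p_c}$, so $\tau\in\cP_{k-1}$.

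Let $\Delta\subseteq\cP_k$ consist of the formulae $\E\F(\tau\land\beta_f)$ for $f\in\{\n{real},\n{copy}\}$, and $\n{at}_j(f)=\E\F(\n{end}\land\X^j\beta_f)$ for $f\in\{\n{fin},\n{gap}\}$ and $j\le B$. Suppose that $t_1\models\varphi_1$ and $t_2\models\varphi_2$ agree on $\Delta$. We derive a contradiction, which shows that a Boolean combination $\chi$ of $\Delta$ is a separator.

Call a node \emph{genuine} if it carries $\n{real}$ in $t_1$ or $\n{copy}$ in $t_2$. Call it a \emph{certificate} if it carries $\n{copy}$ in $t_1$ or $\n{real}$ in $t_2$. Conditions (R) and (S) apply to genuine nodes, and (C) applies to certificates. Since the trees agree on $\Delta$, genuine nodes and certificates have the same set of profiles.

\begin{claim}
Let $v$ be genuine or a certificate. If $v$ has a payment $(xx',c)$, where $xx'$ is a probe of length at most $\ell$, then $x'$ is non-empty, its last letter demands some $i$, and $\dem_i(x')\le\spl_i(x)$.
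\end{claim}

We use induction on $|xx'|$. By equality of profiles we may assume that $v$ is genuine. By (R), the path witnessing the payment has a second node $u$. Let $x^-$ be $x$ without its first letter.

Suppose that $u$ is genuine or a certificate. It has the payment $(x^-x',c)$. If $x^-$ were empty, this probe would have an empty second part, contrary to the induction hypothesis. So the induction hypothesis gives the claim in the stronger form
\begin{equation}\label{eq:strong}
\dem_i(x')\le\spl_i(x^-).
\end{equation}

Otherwise (S) applies: $x'$ is non-empty, $c$ is the bit of $v$, and $v$ supplies the counter $i$ demanded by the last letter. If $\dem_i(x')=1$, we are done. If not, let $x''$ be the prefix of $x'$ that ends at the previous position demanding $i$. Some certificate has the profile of $v$. By (C)(a), this certificate has the payment $(xx'',1-c)$, and so does $v$. Since $1-c$ is not the bit of $v$, condition (S) forces this payment to pass through a child that is genuine or a certificate. By \eqref{eq:strong} applied to $xx''$,
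\[
\dem_i(x')-1=\dem_i(x'')\le\spl_i(x^-)=\spl_i(x)-1 .
\]
This proves the claim.

Now suppose that a genuine node spells an overdraft of $O$. Then so does a certificate, which by (C)(b) has a payment for it. This contradicts the claim. Hence all scripts spelled by genuine nodes are legal, and every node carrying $\n{fin}$ or $\n{gap}$ lies at distance at most $B$ below its header $\n{end}$.

Let $j$ be least such that $\n{at}_j(\n{fin})$ or $\n{at}_j(\n{gap})$ holds. It exists and is the same in both trees. By (E), $\n{at}_j(\n{gap})$ fails in $t_1$, so $\n{at}_j(\n{fin})$ holds there. Symmetrically, $\n{at}_j(\n{fin})$ fails in $t_2$. This is the desired contradiction.

With the separator $\chi$, the formula $\theta$ is equivalent to the following plain formula of $\cP_{k+1}$:
\[
\neg\E\F\big(g\land\neg\chi\land(\neg\iota_1\lor\psi_1)\big)\ \land\ \neg\E\F\big(g\land\chi\land(\neg\iota_2\lor\psi_2)\big).
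\]

\medskip\noindent\textbf{The unbounded case.}
Let $\Phi\subseteq\cE_k$ be closed and plain, with $r$ possible sorts. Take a legal script $w$ whose $\n{end}$ block has more than $r^2$ letters after its header. In each block and for each counter $i$, number the positions supplying $i$ as $1,2,\dots$ from the end of the block. Give the position numbered $s$ the bit $s\bmod2$, and give all other positions the bit $0$.

Form the finite full ternary tree in which every branch spells $gw$, and equip every node except the root with all flags. Number the three children of each inner node. Put $\n{real}$ on the branch that always takes the first child, excluding the root. For every node $v$ carrying $\n{real}$, put $\n{copy}$ on its sibling $\hat v$ that is a second child.

Suppose that $v$ carries $\n{real}$, supplies $i$ and has number $s$, and that the next block has an $s$-th position demanding $i$, at level $q$. Put $p_{s\bmod2}$ on all nodes of level $q$ in the subtree of the third child of $v$. We say that $v$ \emph{issues} the pair $(q,s\bmod2)$.

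For every $v$ carrying $\n{real}$, let $I(v)$ be the set of pairs issued by $v$ and its descendants. For each $(q,c)\in I(v)$, put $p_c$ on all nodes of level $q$ in the subtree of $\hat v$. The sets $I(v)$ decrease along the branch. Therefore, in the subtree of $v$ as well as in that of $\hat v$, the flag $p_c$ occurs at level $q$ exactly when $(q,c)\in I(v)$.

Conditions (R) and (S) hold by construction. In the block after that of $v$, the set $I(v)$ covers an initial segment of the positions demanding each counter, with alternating bits. This gives (C)(a). If $v$ is a header, it covers all these positions because $w$ is legal. This gives (C)(b).

We next show that $v$ and $\hat v$ agree on $\Phi_{<k}$. By Lemma~\ref{lem:cong}, we may first switch off all flags of rank $k$. The two subtrees are then fillings of the same frame, whose ports belong to $p_0$ and $p_1$. By (F2) and (F1) they have the same content with respect to $\Phi_{<k}$. Lemma~\ref{lem:exchange}, with the trivial context, gives the agreement.

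From now on, regard the whole tree as a frame whose ports belong to the flags of rank $k$. The nodes $v$ and $\hat v$ have the same proper ancestors and agree on $\Phi_{<k}$, as do their children labelled by a given flag of rank $k$. So they have the same $\n{real}$-sort and the same $\n{copy}$-sort. By the choice of $w$, two nodes of the $\n{end}$ block, after its header, carry $\n{real}$ and have the same $\n{fin}$-sort and the same $\n{gap}$-sort. Put $\n{fin}$ on the higher one and $\n{gap}$ on the lower one. This completes a model $t_1$ of $\varphi_1$.

Exchanging $\n{real}$ with $\n{copy}$ and $\n{fin}$ with $\n{gap}$ gives a model $t_2$ of $\varphi_2$. By (F1) and Lemma~\ref{lem:exchange}, $t_1\equiv_\Phi t_2$. So no member of $\Phi$ is a separator.

It remains to consider $\theta$. Let $\Psi\subseteq\cE_{k+1}$ be closed and plain, and construct $t_1,t_2$ for $\Phi=\Psi_{<k+1}$. Let $t$ be the tree obtained by merging their roots. By induction on formulae, $t\equiv_\Phi t_1$: once the tests agree at the three roots, $\E\cA$ holds in $t$ exactly when it holds in $t_1$ or in $t_2$. The same induction shows that $\n{pad}(t_1,t_2)\equiv_\Psi\n{pad}(t)$, since the paths of these two trees give the same sequences of test values.

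The first tree satisfies $\theta$. The tree $t$ has a node carrying $\n{gap}$ with no proper ancestor carrying $\n{fin}$, and also a node with the symmetric property. So it satisfies neither $\varphi_1$ nor $\varphi_2$, and $\n{pad}(t)$ violates $\theta$. Hence no member of $\Psi$ is equivalent to $\theta$.
\end{proof}

\begin{cor}
For every $k\ge3$, it is undecidable whether a $\CTLs$ formula without counting is equivalent, over Kripke structures, to one with at most $k$ nested path quantifiers. For every $k\ge2$, separation by such formulae is undecidable. The same holds for $\ECTLs$.
\end{cor}

\section{Consequences for hesitant tree automata}\label{sec:aut}

The states of a hesitant automaton are partitioned into components, and transitions stay in a component or move to a lower one. Define the \emph{depth} of the automaton as the largest number of existential or universal components on a path of its state graph. Transient and upward components are not counted.

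Two classes of polarised hesitant automata are shown to capture \FO{} in~\cite{BDM26}. The \emph{counter-free visible} automata are translated to and from $\Pol$ in Section~7 of that paper, with one path quantifier for each existential or universal component. The \emph{two-way linear} automata are translated in its Section~5 to and from the logic $\Past$, which is built from letters using Boolean connectives, $\D^n$, $\E(\cdot\U\cdot)$, and the past operators \emph{yesterday} and \emph{since}. There, each existential or universal component corresponds to one operator $\E(\cdot\U\cdot)$. If we measure depth in $\Past$ by the nesting of this operator, all these translations preserve depth.

\begin{thm}
For each of the two classes of automata, separation by an automaton of depth at most $k$ is undecidable for every $k\ge1$. Equivalence to an automaton of depth at most $k$ is undecidable for every $k\ge2$.
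\end{thm}

\begin{proof}
For counter-free visible automata this is Corollary~\ref{cor:main}. For two-way linear automata, we show that both items of Theorems~\ref{thm:sep} and~\ref{thm:def} hold for $\Past$.

\medskip\noindent\textbf{The unbounded case.}
It suffices to show that every $\Past$ formula $\varphi$ of depth $k$ is equivalent, at the root, to a formula of $\cE_k$. The \emph{history} of a node either says that the node is the root, or lists the values of the subformulae of $\varphi$ at its parent. For each history $h$ we construct by induction a formula $\varphi^h\in\cE_k$ that agrees with $\varphi$ at nodes with history $h$.

Letters and Boolean connectives are immediate. A yesterday formula is read off from $h$. A since formula is a Boolean combination of its arguments and of its own value in $h$. For $\D^n\psi$, the formulae $\xi^h$, with $\xi$ a subformula of $\psi$, determine the history $h'$ of the children with respect to $\psi$. We distinguish cases on $h'$ and use $\D^n\psi^{h'}$. For $\E(\psi_1\U\psi_2)$, we use a word automaton that maintains the history with respect to $\psi_1$ and $\psi_2$ in its state. Its tests are the formulae $\xi^{h'}$ for subformulae $\xi$ of $\psi_1$ and $\psi_2$. Only this last case adds a path quantifier.

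\medskip\noindent\textbf{The bounded case.}
We must express $\chi$ and \eqref{eq:flat} in $\Past$ without increasing their depth. The formulae $\mu_j$ already belong to this logic, and $\E\beta_f$ is equivalent to $\D^1(f\land\D^1\mu_k)$. At the first position of a word, every co-safe formula $\psi$ is equivalent to $\F\pi$ for a pure past formula $\pi$ over the same tests~\cite{CMP92}. So a quantifier $\E\psi$ evaluated at the root can be replaced by $\E\F\pi$. This handles $\chi$ as a separator, and the outer quantifiers of \eqref{eq:flat}.

In \eqref{eq:flat}, the outer quantifiers of $\chi$ and $\iota$ are evaluated at children of $g$-nodes. Replace each by $\E(\neg g\U(\neg g\land\pi'))$, where $\pi'$ is $\pi$ relativised to the positions after the most recent $g$. The value is unchanged if no $g$-node lies below another one. If one does, then \eqref{eq:flat} is false whatever the values of $\chi$ and $\iota$, because both $\lambda_1$ and $\lambda_2$ forbid $g$.
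\end{proof}

\section{Discussion}\label{sec:disc}

The characterisations of \FO{} over infinite trees organise its properties into a hierarchy. We have shown that the position of a property in this hierarchy cannot be computed, and that the same is true of the nesting hierarchy of $\CTLs$. We close with the questions that the proofs do not settle.

\subsection*{The lowest levels}
For counting logics we leave definability at depth $1$ unresolved. Theorem~\ref{thm:def} does not reach it, because the passage from separation to definability costs one level. Without counting, we do not settle separation at depth $1$ or definability at depth $2$.

\subsection*{Ordered trees}
Both reductions use branches that a path quantifier cannot tell apart. If formulae can see the order of siblings, observation (F2) fails, and a different construction is needed.

\subsection*{The full logic}
Our results do not decide Thomas's problem, since every formula in the reductions is already first-order. They do constrain a positive solution. An algorithm for \FO-definability over infinite trees cannot work by deciding the levels one at a time. Nor can it always return a formula, or a hesitant automaton, with the least possible number of layers.

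\end{document}
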